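# Absence of Bose-Einstein Condensation in Two-Dimensional Vortex Matter with Generic Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that homogeneous bosons in the lowest Landau level have no Bose-Einstein condensate at zero temperature, at any filling factor, when their pair interaction is generic. We assume no vortex lattice, no expansion in fluctuations, and no bound on the compressibility. A restriction on the interaction is necessary, since the pure contact interaction has condensed exact ground states at every filling factor below $1/2$. For two counter-rotating components with contact interactions, an arbitrarily weak mutual attraction excludes condensation of either component.

---

Rotating atomic gases form large vortex arrays [1] and can be brought into the lowest Landau level (LLL) [2]. Sinova, Hanna, and MacDonald [3] argued that such a gas is not a condensate even at zero temperature, whatever the number $\nu$ of bosons per vortex. Their argument is a Gaussian expansion about the Abrikosov lattice. Later work found algebraic decay of phase correlations in the same approximation [4,5] and traced the softness of the lattice to magnetic translation symmetry [6]. Cozzini, Pitaevskii, and Stringari [7] obtained a structure factor $S_q\propto q^2$ from elastic hydrodynamics, which excludes condensation by an uncertainty inequality [8]. For general systems with a conserved dipole moment, the zero-temperature arguments assume either a Goldstone action [9] or clustering and a finite density response [10]. The theorem of Ref. [11] needs no such input, but it concerns positive temperature. What has been missing is control of the long-wavelength density fluctuations of the exact ground state.

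In this Letter we obtain that control for generic interactions, and we prove that condensation is then absent at all filling factors simultaneously. The idea is to add an arbitrarily weak pair potential whose Fourier transform is nonnegative and vanishes on a fine lattice of wave vectors. Such a potential penalizes fluctuations of the density but not periodic modulations of its mean. A variational argument then gives $S_q\lesssim q^2$, on average, on a fixed fraction of each of arbitrarily many momentum shells. We also show that the conclusion of Ref. [3] fails for the pure contact interaction at $\nu<1/2$, so exceptional interactions do exist.

When the rotation frequency equals the radial trap frequency, the bosons move in a uniform effective magnetic field. We set the magnetic length to one and work in the LLL of a square torus of area $A=L^2=2\pi N_V$. Let $\psi$ be the projected field, $n=\psi^\dagger\psi$, and $\rho_q=\int e^{-iq\cdot r}n(r)\,dr$. We write $|\rho_q|^2=\rho_q^\dagger\rho_q=\rho_q\rho_q^\dagger$ and $\int_q=A^{-1}\sum_q$. The Hamiltonian is

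$$H_v=\frac12\int_q \hat v(q)\,|\rho_q|^2 . \tag{1}$$

It equals the projection of $\sum_{i<j}v(r_i-r_j)$ plus $e_vN$, where $e_v=\frac12\int_q\hat v\,e^{-q^2/2}$.

A sequence of states with $A\to\infty$ has *low energy* if its energy exceeds the minimum by $o(A)$. This may refer to $H_v$ with $N/N_V\to\nu>0$, or to $\mathcal H_v=H_v-\mu N$ at fixed $\mu$. Mixed states are allowed, and by phase averaging we may take them to commute with $N$. Let $N_0$ be the largest eigenvalue of the one-body density matrix. We say that $v$ *does not condense* if $N_0/A\to0$ for every low-energy sequence, at every $\nu$ and every $\mu$.

The definition covers states selected by a pinning potential or a symmetry-breaking field that is removed after the thermodynamic limit. This matters because translation-invariant states lack off-diagonal order for kinematic reasons alone [12].

Fix $g>0$ and consider real, even interactions $\hat v=g+\hat u$ with $\inf\hat v>0$, in either of two classes:

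(i) $u$ is integrable, with norm $\int|u|$.

(ii) $\hat u$ is rotation invariant, continuous, and zero at infinity, with norm $\sup|\hat u|$.

Both classes contain the contact model $u=0$ of Ref. [3]. Our results are as follows.

**(A)** *In either class, the interactions that do not condense include a dense $G_\delta$ set (a countable intersection of open dense sets).*

**(B)** *For $u=0$ and every $0<\nu<1/2$, there are exact ground states with $\liminf N_0/N\ge(1-2\nu)/(3-2\nu)$.*

**(C)** *Consider two LLL components in opposite fields, with $N$ bosons each, contact repulsion $g$ within each, and contact attraction $-\lambda$ between them, where $0<\lambda<g$. At every filling factor, every low-energy sequence has $N_0/A\to0$ for both components.*

We first establish four tools. Define

$$S_q=\langle|\rho_q|^2\rangle/A,\qquad M=\int_qS_q=\frac1A\int\langle n(r)^2\rangle\,dr\ \ge\ \frac{\langle N^2\rangle}{A^2}.$$

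Since $\langle\mathcal H_v\rangle/A\ge\frac12(\inf\hat v)M-|\mu|\sqrt M$, a bound on the energy density bounds $M$. The vacuum provides such a bound at fixed $\mu$. At fixed $N$ it is provided by the maximally mixed state, whose energy is at most $C(N+N^2/A)$. All states below therefore have bounded $M$. Constants $C$ depend only on this bound, on the unperturbed interaction, and on a bound for $|\mu|$ or $\nu$.

Our first tool is a version of the Pitaevskii-Stringari argument [8] for an unknown condensate orbital. Let $G_1,\dots,G_J$ be disjoint open sets, with $G_j\subset\{|q|<q_j\}$, $q_j\le1$, and area at least $q_j^2/C$. For $\sigma\ge1$ we claim that

$$\limsup\int_{q\in G_j}S_q\le\sigma q_j^4\ \text{ for all }j\quad\Longrightarrow\quad\limsup\frac{N_0}{A}\le C\Big(\frac\sigma J\Big)^{1/4}. \tag{2}$$

Suppose that $N_0\ge n_0A$ along a subsequence, with $n_0>0$ and normalized eigenfunction $\phi$. From $N_0|\phi|^2\le\langle n\rangle$ we get $\int|\phi|^4\le M/(n_0^2A)$. The set where $|\phi|^2\le2M/(n_0^2A)$ therefore carries at least half the weight of $\phi$. Let $\chi$ be the normalized restriction of $\phi$ to this set.

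Regard the state as one on the Fock space of all Landau levels, and let $a_q$ annihilate the orbital $e^{iq\cdot r}\chi$. Then $\langle a_0^\dagger a_0\rangle\ge N_0/2$, and Parseval's identity gives

$$\sum_qa_q^\dagger a_q\le(4M/n_0^2)\,N. \tag{3}$$

Hence $\langle a_q^\dagger a_q\rangle\le N_0/4$ for all but a bounded number of $q$.

The unprojected density $\varrho_q=\sum_ie^{-iq\cdot r_i}$ satisfies $\langle|\varrho_q|^2\rangle=AS_q+\langle N\rangle(1-e^{-q^2/2})$. With $B_q=a_q^\dagger a_0$ we have $[\varrho_q,B_q]=a_0^\dagger a_0-a_q^\dagger a_q$. For the nonexceptional $q$, the Schwarz inequality gives

$$(N_0/4)^2\le CA\,(S_q+q^2)\,\langle B_q^\dagger B_q+B_qB_q^\dagger\rangle .$$

The last operator equals $2a_0^\dagger a_q^\dagger a_qa_0+a_0^\dagger a_0+a_q^\dagger a_q$. By Eq. (3), its expectation summed over $|q|\le1$ is at most $CA^2/n_0^2$. Thus $\int_q(S_q+q^2)^{-1}\le C/n_0^4$, where the sum runs over the nonexceptional $|q|\le1$. By the Schwarz inequality again, each $G_j$ contributes at least $1/(C\sigma)$ as $A\to\infty$. This proves Eq. (2).

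The second tool is the sum rule of Girvin, MacDonald, and Platzman [13]. The guiding-center densities $\bar\rho_q=e^{q^2/4}\rho_q$ obey $[\bar\rho_k,\bar\rho_q]=i\zeta\bar\rho_{k+q}$, with $\zeta=2\sin(k\wedge q/2)$. Write $D_q[O]=\langle[\rho_{-q},[O,\rho_q]]\rangle$. For a pair potential $y$, put $U(k)=\hat y(k)e^{-k^2/2}$. Two commutations give

$$\begin{aligned}D_q[\rho_k]&=-e^{-q^2/2}\zeta^2\langle\rho_k\rangle,\\ D_q[H_y]&=\tfrac12e^{-q^2/2}\int_k\zeta^2\,[U(k+q)+U(k-q)-2U(k)]\,\langle|\bar\rho_k|^2\rangle .\end{aligned} \tag{4}$$

To bound the sum, introduce $\bar n=\langle N\rangle/A$ and the pair function

$$p(x)=\frac1A\int\langle{:}n(r)n(r+x){:}\rangle\,dr=\int_qe^{iq\cdot x}\big(S_q-\bar ne^{-q^2/2}\big),$$

which obeys $0\le p\le C$. For an allowed wave vector $a$, let $\psi_a$ be the field transformed by the one-body magnetic translation that appears in $\bar\rho_a$. Up to phases, the Fourier components of $\psi^\dagger\psi_a$ are $e^{-k^2/4}\bar\rho_{k+a}$. Parseval's identity gives, uniformly in $a$,

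$$\int_ke^{-k^2/2}\langle|\bar\rho_{k+a}|^2\rangle\le A(\sup p+C\bar n)\le CA .$$

Together with $\zeta^2\le k^2q^2$, this implies

$$|D_q[H_y]|\le CAq^4 \tag{5}$$

for $|q|\le1$, whenever $\hat y$ and its first two derivatives are bounded. Equation (5) also holds for $\hat y(k)=Y(k/k_0)$ and $|q|\le k_0\le1$, where $Y$ is a fixed smooth function of compact support. In that case the second difference is at most $Cq^2/k_0^2$ and vanishes unless $|k|\le Ck_0$, so the constant is independent of $k_0$.

The third tool is the familiar bound of a fluctuation by a sum rule and a susceptibility [8], in variational form. Let $G\ge0$ and $G\Psi=0$, and let $T$ be a normal operator. Suppose that $\langle G\rangle_\Phi\ge\Lambda|\langle T\rangle_\Phi|^2$ for all unit vectors $\Phi$, with $\Lambda>0$. Then

$$4\Lambda\,\langle|T|^2\rangle_\Psi^2\le\langle[T^\dagger,[G,T]]\rangle_\Psi . \tag{6}$$

To see this, write $T=X+iY$ with $X,Y$ Hermitian. Both have zero mean in $\Psi$. Taking $\Phi\propto(1+sX)\Psi$ with $s\to0$ gives $4\Lambda\langle X^2\rangle^2\le\langle XGX\rangle$, and likewise for $Y$. The right side of Eq. (6) is $2\langle XGX+YGY\rangle$, and the claim follows.

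The fourth tool makes the mean density of any state periodic at small cost in energy. Define

$$d(x)=\frac1A\int\langle n(r)\rangle\langle n(r+x)\rangle\,dr\le M,\qquad V_y=\frac12\int_q\hat y(q)\operatorname{Var}\rho_q,$$

where $\operatorname{Var}\rho_q=\langle|\rho_q|^2\rangle-|\langle\rho_q\rangle|^2\ge0$. With integrals over the plane,

$$\frac{\langle H_y\rangle}A=\frac12\int y\,p+e_y\bar n,\qquad \frac{V_y}A=\frac12\int y\,(p-d)+e_y\bar n. \tag{7}$$

The unprojected Fock space factorizes over disjoint regions, so a state can be restricted to a region in the standard way [14]. Restrict it to the square $s+[0,b)^2$, where $1\le b\le L$. Place independent, magnetically translated copies on $\lfloor L/b\rfloor^2$ adjacent tiles, and leave the remaining margin empty. Finally, trace out the higher Landau levels. This gives an LLL state for each $s$. A prime will denote a quantity evaluated in this state and then averaged over $s$.

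Put $\alpha(x)=\prod_{i=1,2}(1-|x_i|/b)_+$ and $\eta(x)=C[1/b+(b+|x|)/L]$. We claim that $p'$ and $d'$ are bounded by $C$, and that

$$|\bar n'-\bar n|\le\eta(0),\qquad|p'-p|\le\eta+C|x|/b,\qquad|p'-d'-\alpha\,(p-d)|\le\eta . \tag{8}$$

Consider first the state before the final trace. Two points in the same tile have the original correlations, and two points in different tiles are uncorrelated. The first case occurs for a fraction $\alpha(x)+O((b+|x|)/L)$ of positions. So Eq. (8) holds at this stage.

To estimate the effect of the trace, let $\psi^{(m)}(r)$ be the field of the full $m$th translated copy, defined on the whole plane. It satisfies $\psi^{(m)}=P\psi^{(m)}$, where the LLL kernel has modulus $|P(r,r')|=e^{-|r-r'|^2/4}/2\pi$. Let $\xi$ equal $\psi^{(m)}$ on tile $m$ and zero on the margin, continued by the boundary conditions. Normal-ordered correlations are those of $\xi$ before the trace and those of $P\xi$ after it. For $r$ in tile $m$,

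$$(P\xi)(r)-\xi(r)=\int_{r'\notin\text{ tile }m}P(r,r')\,[\xi(r')-\psi^{(m)}(r')]\,dr'. \tag{9}$$

Let $\|O\|^2$ be the $s$-average of $\langle O^\dagger O\rangle$. Every $\|\psi^{(m)}(r)\psi^{(m')}(r')\|^2$ is a value of $p$ or of $d$, and so is bounded. By the triangle inequality and Eq. (9), replacing $\xi$ by $P\xi$ changes $\|\xi(r)\xi(r')\|$ by at most $C(e^{-\Delta(r)^2/4}+e^{-\Delta(r')^2/4})$. Here $\Delta$ is the distance to the tile boundaries, taken as zero on the margin. The spatial average of this error is at most $C(1/b+b/L)$.

This controls $p'$. The same estimate with one field controls $\bar n'$. Applied to fields from two independent replicas with the same $s$, it controls $d'$. This proves Eq. (8).

If instead we tile the whole plane, the mean density after the trace is exactly $b$-periodic, because the copies are independent and have $\langle\psi^{(m)}\rangle=0$. The two constructions have the same $\xi$ on the tiled square. By the preceding kernel estimate, $d'$ differs from a $b$-periodic function by at most $C(b+|x|)/L$. Hence, for fixed $b$ and a fixed Schwartz function $y$,

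$$\hat y=0\ \text{ on }(2\pi/b)\mathbb Z^2\quad\Longrightarrow\quad\langle H_y\rangle'=V_y'+o(A), \tag{10}$$

uniformly in the original state.

We now prove (A), starting at fixed chemical potential with $|\mu|\le\mu_*$. Take a base interaction $v$ with $\hat u$ smooth and compactly supported. Such interactions are dense in both classes. Fix two smooth radial functions. The first, $\kappa\ge0$, equals $q^2$ for $|q|\le1$ and vanishes for $|q|\ge2$. The second, $0\le f\le1$, is supported in $1/2<|q|<1$ and equals one on a smaller annulus.

Given $0<\theta\le1$ and an integer $J\ge1$, set $\epsilon=\theta/J$, $q_j=2^{-j}/R$, and $f_j(q)=f(q/q_j)$. We add to $\hat v$ the nonnegative function

$$\theta\kappa(Rq)+\epsilon\sum_{j=1}^Jf_j(q)z_j(q),\qquad z_j(q)=\begin{cases}\sin^2(b_jq_x/2)&\text{in class (i)},\\ \sin^2(b_j^2q^2/4\pi)&\text{in class (ii)}.\end{cases} \tag{11}$$

The lengths $R,b_1,\dots,b_J$ will be chosen in that order, independently of $L$ and $\mu$, with each $b_j$ an integer multiple of its predecessor. Then $z_i$ vanishes on $(2\pi/b_j)\mathbb Z^2$ for all $i\ge j$.

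The perturbation has norm at most $C\theta$ in either class. In class (i) this is because dilating $\hat y$ preserves $\int|y|$, and $z_j$ is the transform of a measure of total variation one.

Let $K$ and $W_j$ be the operators (1) built from $\theta\kappa(Rq)$ and $\epsilon f_jz_j$. Let $E_v$ be the lowest eigenvalue of $\mathcal H_v$, and let $E_j$ be that of

$$\mathcal H_j=\mathcal H_v+K+\sum_{i\le j}W_i,\qquad 0\le j\le J.$$

The perturbed system is $\mathcal H_J$.

To choose $R$, tile a ground state of $\mathcal H_v$ with $b=R^{2/3}$. By Eqs. (7) and (8), this raises $\langle\mathcal H_v\rangle$ by at most $CA/b+o(A)$. For large $R$, Eq. (10) applies to $K$. The potential of $K$ has $L^1$ norm at most $C$ and is pointwise at most $C/R^2$ in modulus. Equations (7) and (8) therefore give $\langle K\rangle'\le CA(1/b+b^2/R^2)+o(A)$. We can thus fix $R$ so large that, for all large $L$,

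$$\inf\operatorname{spec}\,[\mathcal H_v+(1+4^{J+1})K]\le E_v+4^{-J}A. \tag{12}$$

Suppose that $b_1,\dots,b_{j-1}$ have been chosen, and put $\hat w=\epsilon\sum_{i\ge j}f_i$. For $0\le t\le1$, consider the nonlinear problem

$$F(t)=\min_\Phi\big[\langle\mathcal H_{j-1}\rangle_\Phi+tV_w(\Phi)\big], \tag{13}$$

over unit vectors of definite but arbitrary particle number. Only finitely many finite-dimensional sectors compete, so a minimizer $\Psi$ exists. Since $F\le0$, it has bounded $M$.

Because $\epsilon\sum_if_i(q)\le4^{J+1}\theta\kappa(Rq)$, the left side of Eq. (12) is an upper bound for $F(t)$. Also $F(t)\ge E_v+\langle K\rangle_\Psi$. Hence

$$\langle K\rangle_\Psi\le4^{-J}A. \tag{14}$$

The advantage of Eq. (13) is that its minimizer automatically has a bounded density response. In the sector of $\Psi$, define $h_k=\langle\rho_k\rangle_\Psi$ and

$$G=\mathcal H_{j-1}+\frac t2\int_k\hat w(k)\,|\rho_k-h_k|^2-F(t).$$

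For any unit vector $\Phi$, the definition of $F$ gives

$$\langle G\rangle_\Phi\ge\frac t2\int_k\hat w(k)\,|\langle\rho_k\rangle_\Phi-h_k|^2,$$

while $\langle G\rangle_\Psi=0$. Keeping the terms $k=\pm q$, we see that Eq. (6) applies with $T=\rho_q-h_q$ and $\Lambda=t\hat w(q)/A$.

We next bound $D_q[G]$ for $q$ in the support of $\hat w$. The parts $\mathcal H_v$ and $K$ contribute at most $CAq^4$, by Eq. (5). The remaining quadratic part has a kernel bounded by $\theta$ and supported in $|k|\le1/2R$. The linear part is $-t\int_k\hat w\,h_k^*\rho_k$, and $|h_k|^2\le\langle|\rho_k|^2\rangle_\Psi$. By Eq. (4), these two parts contribute at most

$$C\theta q^2\int_{|k|\le1/R}k^2\langle|\rho_k|^2\rangle_\Psi\le Cq^2R^{-2}\langle K\rangle_\Psi\le CAq^4 .$$

The last step uses Eq. (14) and $R^{-2}\le4^{J+1}q^2$. No derivative of the $z_i$ enters, so $C$ is independent of all parameters in Eq. (11). Equation (6) now gives

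$$\operatorname{Var}_\Psi\rho_q\le CAq^2/\sqrt{t\hat w(q)} . \tag{15}$$

The function $F$ is concave and Lipschitz, with $F(0)=E_{j-1}$. Wherever it is differentiable, $dF/dt=V_w(\Psi)$, which by Eq. (15) is at most $CA\sqrt{\epsilon/t}\,q_j^4$. Integration gives

$$F(1)\le E_{j-1}+CA\sqrt\epsilon\,q_j^4 . \tag{16}$$

Now tile the minimizer at $t=1$ with $b=b_j$, and use the result as a trial state for $\mathcal H_J$. By Eq. (10) and $0\le z_i\le1$,

$$\sum_{i\ge j}\langle W_i\rangle'\le V_w'+o(A).$$

By Eqs. (7) and (8),

$$\langle\mathcal H_{j-1}\rangle'+V_w'\le F(1)+C_jA/b_j+o(A).$$

The constant $C_j$ depends on the parameters already fixed, but not on $b_j,\dots,b_J$. Choose $b_j$ so large that $C_j/b_j\le\sqrt\epsilon\,q_j^4$ and that $G_j=\{f_jz_j>1/2\}$ has area at least $q_j^2/C$. Once all the lengths are chosen, we have for every $j$

$$E_J\le E_{j-1}+CA\sqrt\epsilon\,q_j^4+o(A). \tag{17}$$

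Since $\mathcal H_J\ge E_{j-1}+W_j$, every low-energy sequence of $\mathcal H_J$ has $\langle W_j\rangle\le CA\sqrt\epsilon\,q_j^4+o(A)$. This is the hypothesis of Eq. (2) with $\sigma=C/\sqrt\epsilon$. Therefore

$$\limsup N_0/A\le C\,(\theta J)^{-1/8}. \tag{18}$$

The perturbation has size $C\theta$ for every $J$. An arbitrarily small change of the interaction thus makes the condensate density arbitrarily small, uniformly for $|\mu|\le\mu_*$.

We pass from small to zero by a category argument, of the kind long used for lattice gases [15]. Let $\mathcal B_m$ be the set of interactions that have a low-energy sequence with $N_0\ge A/m$ at some $|\mu|\le m$. By Eq. (18), $\mathcal B_m$ has empty interior.

It is also closed. Suppose that $v_l\in\mathcal B_m$ converge to $v$, and pass to a subsequence with $\mu_l\to\mu$. For each $l$, select a state with $A\ge l$, $N_0\ge A/m$, and excess energy at most $A/l$. Since $M$ is uniformly bounded, its excess energy for $(v,\mu)$ is at most $A(1/l+C\sup|\hat v_l-\hat v|+C|\mu_l-\mu|)$. Hence $v\in\mathcal B_m$. By Baire's theorem, the complement of $\bigcup_m\mathcal B_m$ is a dense $G_\delta$.

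It remains to treat fixed filling. Let $E(N)\ge0$ be the lowest $N$-particle energy of $H_v$, and let $\bar E$ be its convex envelope. The slopes of $\bar E$ are bounded at bounded density. If $\mu$ is a slope at $N$, then $\bar E(N)-\mu N$ is the minimum of $H_v-\mu N$. It therefore suffices to prove $E(N)\le\bar E(N)+o(A)$. Every subsequence of a canonical low-energy sequence then has a further subsequence, with convergent slopes, that has low energy at a fixed $\mu$.

Take a mixed state with mean number $N+\delta A$ and energy $\bar E(N+\delta A)\le\bar E(N)+C\delta A$. Tile it, now averaging over an independent $s$ for each tile. The first two estimates of Eq. (8) hold with the same proof. The change in energy density therefore vanishes as $L\to\infty$ and then $b\to\infty$. For nonsmooth $\hat v$, this follows by uniform approximation and the bound on $M$.

The tile populations are independent before the trace, and the trace changes the pair function by at most $C(1/b+b/L)$. The final number $N'$ thus obeys

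$$\langle(N'-N-\delta A)^2\rangle\le CA^2(1/b+b/L).$$

Tracing out one of $N'$ particles multiplies the pair energy by $(N'-2)/N'$, so $E(N'-1)\le E(N')+e_v$. Consequently

$$\operatorname{Prob}(N'\ge N)\,E(N)\le\langle H_v\rangle'+e_v\langle(N'-N)_+\rangle .$$

Letting $L\to\infty$, $b\to\infty$, and $\delta\to0$ in that order completes the proof of (A).

To prove (B), take $N_V$ even and let $\Psi$ be a normalized Laughlin state of $N_*=N_V/2$ bosons [16]. Since $\psi(r)^2\Psi=0$ and annihilation operators commute, $a(\phi)^k\Psi$ has zero pair energy for every LLL orbital $\phi$. If nonzero, it is an exact ground state with $N=N_*-k$ particles.

We average over the unit sphere of orbitals, as in quantum de Finetti theorems [17]. The average of $|\phi^{\otimes k}\rangle\langle\phi^{\otimes k}|$ is the projector on the symmetric subspace divided by its dimension, so

$$I_k\equiv\int d\phi\,\|a(\phi)^k\Psi\|^2=\frac{N_*!}{(N_*-k)!}\binom{N_V+k-1}{k}^{-1}.$$

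For some $\phi$, the occupation $\|a(\phi)^{k+1}\Psi\|^2/\|a(\phi)^k\Psi\|^2$ is at least $I_{k+1}/I_k$. For that ground state,

$$\frac{N_0}N\ge\frac{k+1}{N_V+k}\longrightarrow\frac{1-2\nu}{3-2\nu}. \tag{19}$$

The mechanism is the creation of phase coherence by particle detection [18], which here costs no energy. It is outside the large-$\nu$ regime in which the expansion of Ref. [3] is controlled.

Finally we prove (C). The counter-rotating gas has been studied by exact diagonalization and by Bogoliubov theory [19]. With $m_q=\rho_q^\uparrow-\rho_q^\downarrow$, its Hamiltonian is the $t=0$ member of the family

$$H(t)=H^\uparrow_{g-\lambda}+H^\downarrow_{g-\lambda}+\frac\lambda2\int_q\Big[1-\frac t2f(q/q_j)\Big]|m_q|^2,\qquad0\le t\le1,$$

where the subscripts denote contact couplings and now $q_j=2^{-j}$. Here reflection positivity [20,21] supplies the response bound.

The two LLLs are complex conjugates. A state is therefore a square matrix $Z$, on which $n^\uparrow$ and $n^\downarrow$ act by left and right multiplication by $n$. Each $|m_q|^2$ is a sum of two terms $(Q^\uparrow-Q^\downarrow)^2$ with $Q$ Hermitian. Let $c_i$ be the singular values of $Z$. For real $h$, let $Q^L$ be the matrix of $Q-h$ in the left singular basis, and $Q^R$ that of $Q$ in the right singular basis. Following Ref. [20], in the Hilbert-Schmidt norm,

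$$\|(Q-h)Z-ZQ\|^2=\sum_{i,l}|Q^L_{il}c_l-c_iQ^R_{il}|^2\ge\frac12\sum_{i,l}(c_i-c_l)^2\big(|Q^L_{il}|^2+|Q^R_{il}|^2\big).$$

The right side is the average of the $h=0$ expression in the two states $(ZZ^\dagger)^{1/2}$ and $(Z^\dagger Z)^{1/2}$. The one-component energies of $Z$ also sum to their average in these two states. Shifting $m_q$ by a constant, and $m_{-q}$ by its conjugate, therefore cannot lower the ground-state energy.

Choosing the shift $\langle m_q\rangle_\Phi$ verifies the hypothesis of Eq. (6), with $G=H(t)-\inf\operatorname{spec}H(t)$, $T=m_q$, and $\Lambda=\lambda/2A$.

Because the fields are opposite, $[\bar\rho_k^{\,s},\bar\rho_q^\uparrow-\bar\rho_q^\downarrow]=i\zeta\bar\rho_{k+q}^{\,s}$ for both $s=\uparrow,\downarrow$. Equations (4) and (5) therefore hold for the double commutator of $m_q$ with each term of $H(t)$. Every ground state of $H(t)$ thus has $\langle|m_q|^2\rangle\le CAq^2$ for $0<|q|\le q_j$.

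Integrating the derivative of the ground-state energy over $t$ shows that this energy drops by at most $CAq_j^4$ between $t=0$ and $t=1$. Every low-energy sequence of $H(0)$ therefore satisfies

$$\int_qf(q/q_j)\,\langle|m_q|^2\rangle/A\le Cq_j^4+o(1).$$

The proof of Eq. (2) applies with $\varrho_q^\uparrow-\varrho_q^\downarrow$ in place of $\varrho_q$, since the density of the other component commutes with $B_q$. It gives $\limsup N_0/A\le CJ^{-1/4}$ for every $J$, which proves (C).

Rotation enters these proofs through the fourth power in Eq. (5). With the ordinary $q^2$ sum rule, the corresponding estimate would be $S_q\lesssim|q|$, which permits condensation in two dimensions.

Result (A) has definite limits. It does not decide any prescribed interaction, and in particular the one-component pure contact model at $\nu\ge1/2$ is not settled here. Genericity refers to classes that allow weak, slowly decaying tails, and the proof uses those tails. We have not derived the decay exponent of Refs. [4,5], located the melting transition, or included Landau-level mixing.

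In conclusion, homogeneous LLL bosons with a generic pair interaction have no zero-temperature condensate at any filling factor, whether they form a vortex lattice, a liquid, or any other state. Condensed ground states do occur, even for the contact interaction. In either class, however, no open set of interactions supports them, and an arbitrarily small change of the pair potential removes them at all filling factors at once.

---

[1] K. W. Madison *et al.*, Phys. Rev. Lett. **84**, 806 (2000); J. R. Abo-Shaeer *et al.*, Science **292**, 476 (2001).

[2] V. Schweikhard *et al.*, Phys. Rev. Lett. **92**, 040404 (2004); R. J. Fletcher *et al.*, Science **372**, 1318 (2021).

[3] J. Sinova, C. B. Hanna, and A. H. MacDonald, Phys. Rev. Lett. **89**, 030403 (2002).

[4] G. Baym, Phys. Rev. A **69**, 043618 (2004).

[5] S. I. Matveenko and G. V. Shlyapnikov, Phys. Rev. A **83**, 033604 (2011).

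[6] Y.-H. Du, S. Moroz, D. X. Nguyen, and D. T. Son, Phys. Rev. Research **6**, L012040 (2024).

[7] M. Cozzini, L. P. Pitaevskii, and S. Stringari, Phys. Rev. Lett. **92**, 220401 (2004).

[8] L. Pitaevskii and S. Stringari, J. Low Temp. Phys. **85**, 377 (1991).

[9] C. Stahl, E. Lake, and R. Nandkishore, Phys. Rev. B **105**, 155107 (2022).

[10] A. Kapustin and L. Spodyneiko, Phys. Rev. B **106**, 245125 (2022).

[11] T. Feistl, S. Schraven, and S. Warzel, arXiv:2601.23078.

[12] G. L. Sewell, J. Stat. Phys. **61**, 415 (1990).

[13] S. M. Girvin, A. H. MacDonald, and P. M. Platzman, Phys. Rev. B **33**, 2481 (1986).

[14] M. Lewin, J. Funct. Anal. **260**, 3535 (2011).

[15] R. B. Israel, *Convexity in the Theory of Lattice Gases* (Princeton University Press, 1979).

[16] F. D. M. Haldane and E. H. Rezayi, Phys. Rev. B **31**, 2529 (1985).

[17] M. Christandl, R. König, G. Mitchison, and R. Renner, Commun. Math. Phys. **273**, 473 (2007).

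[18] J. Javanainen and S. M. Yoo, Phys. Rev. Lett. **76**, 161 (1996).

[19] S. Furukawa and M. Ueda, Phys. Rev. A **90**, 033602 (2014); T. Yoshino, S. Furukawa, and M. Ueda, arXiv:2108.13219.

[20] T. Kennedy, E. H. Lieb, and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

[21] Reflection between spin components was used for the Hubbard model by E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989), and for its susceptibilities by K. Kubo and T. Kishi, Phys. Rev. B **41**, 4866 (1990).
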